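\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),topsep=3pt,itemsep=1pt,parsep=2pt}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\MA}{\mathrm{MA}(\aleph_1)}
\newcommand{\VL}{\mathrm{V}=\mathrm{L}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step~#1.}}
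\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Comparing Statistical Experiments\\ without Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what remains of Blackwell's theorem and Le Cam's randomization criterion for undominated experiments on standard Borel spaces, when decision rules and garblings are required to be Markov kernels. Both hold outside a countable set of parameters that are isolated in total variation. This set cannot be removed from Blackwell's theorem: an experiment may reproduce every risk function of another one without admitting a garbling into it. Whether it can be removed from Le Cam's criterion is independent of ZFC.
\end{abstract}

{\small
\noindent\emph{Keywords} Comparison of experiments; Garbling; Deficiency; Randomization criterion; Undominated model; Analytic set; Martin's axiom

\noindent\emph{AMS 2020 Subject Classification} 62B15; 62C05; 28A05; 03E15; 03E35
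}

\section{Introduction}

We consider two statistical experiments $\cE=(P_\theta)_{\theta\in\Theta}$ and $\cF=(Q_\theta)_{\theta\in\Theta}$ on standard Borel sample spaces $X$ and $Y$. There are two ways to express that $\cE$ is as good as $\cF$ up to a tolerance $\eps\geq0$. The first is in terms of risks. We call $\cE$ \emph{$\eps$-deficient} if, for every loss $(L_\theta)$ bounded by one and every decision rule $R'$ in $\cF$, there is a decision rule $R$ in $\cE$ such that
\begin{equation}\label{eq:risk}
  RP_\theta(L_\theta)\leq R'Q_\theta(L_\theta)+\eps\quad\mbox{for all}\quad\theta\in\Theta.
\end{equation}
The second asks for a \emph{garbling}; that is, a Markov kernel $K$ from $X$ to $Y$ with
\begin{equation}\label{eq:garbling}
  \|KP_\theta-Q_\theta\|\leq\eps\quad\mbox{for all}\quad\theta\in\Theta.
\end{equation}
Clearly~\eqref{eq:garbling} implies~\eqref{eq:risk}. The converse for $\eps=0$ is the theorem of Blackwell, Sherman and Stein. Its quantitative form is Le Cam's randomization criterion,
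\begin{equation}\label{eq:criterion}
  \delta(\cE,\cF)=\bar\delta(\cE,\cF),
\end{equation}
where $\delta$ and $\bar\delta$ are the infima of the numbers $\eps$ for which~\eqref{eq:risk} and~\eqref{eq:garbling}, respectively, can be achieved. The classical proofs rest on the weak compactness of the set of decision rules, which is available if $\cE$ is dominated by a single measure. Many nonparametric models are not dominated, and we ask whether the two theorems remain true for them. Throughout, a decision rule is a Markov kernel, so that it can be carried out on the data.

The answer has three parts. First, both theorems are true up to countably many parameters. If $\cE$ is $\eps$-deficient, some kernel satisfies~\eqref{eq:garbling} outside a countable set, and every exceptional parameter is isolated in total variation (Theorem~\ref{th:main}). In particular, no domination is needed for models without isolated parameters. Second, Blackwell's theorem is false as stated (Theorem~\ref{th:exact}). We construct experiments such that every risk function of $\cF$ is a risk function of $\cE$, while no kernel maps $P_\theta$ to $Q_\theta$ for all $\theta$. A single parameter is responsible for this. Third, the validity of~\eqref{eq:criterion} for all standard Borel experiments is independent of the usual axioms of set theory. It follows from Martin's axiom for $\aleph_1$ dense sets (Theorem~\ref{th:MA}), whereas in G\"odel's constructible universe there are experiments with $\delta=0$ and $\bar\delta>0$ (Theorem~\ref{th:L}).

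The theorem for finite $\Theta$ is due to Blackwell~\cite{Bl51,Bl53}, Sherman~\cite{Sh51} and Stein. Le Cam~\cite{LC64} treated arbitrary experiments by enlarging the class of procedures: kernels are replaced by transitions, that is, by positive linear maps between spaces of measures, and this restores compactness. For dominated experiments on Polish spaces, transitions are induced by kernels and the literal statements follow; see \cite[Prop.\,9.2]{Nu96}, the monograph~\cite{To91} and the survey~\cite{Ma16}. Without domination, the closest results that we know are Bayesian. Fritz, Gonda, Perrone and Rischel~\cite{FGPR} prove a Blackwell theorem for standard Borel experiments in which the garbling depends on the prior, and they show that this dependence cannot be removed \cite[Prop.\,5.19]{FGPR}. Earlier, Blackwell and Ramamoorthi~\cite{BR82} had found a statistic that is sufficient for every prior but not in the classical sense. These counterexamples start from a weaker hypothesis than ours. In~\cite{BR82}, for instance, no test based on the statistic attains zero error probabilities, so that~\eqref{eq:risk} itself fails. To our knowledge, the implication from~\eqref{eq:risk} to~\eqref{eq:garbling} for undominated standard Borel experiments has not been decided before.

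Our arguments replace compactness by descriptive set theory. The kernels that are correct outside a countable set form a union of $\aleph_1$ Borel families. Each family can be treated by a capacitability argument, and set theory enters when the $\aleph_1$ conclusions have to be combined. The counterexamples show that this difficulty is intrinsic, as the garbling equations can force a kernel to be a mixture over any prescribed coanalytic set.

\section{General Criterion}\label{se:main}

\subsection{Notation}

We write $\N=\{0,1,\dots\}$, $\fc=2^{\aleph_0}$, and $\fP(Y)$ for the probability measures on $Y$. The spaces $X$, $Y$ and $\Theta$ are standard Borel, and $\theta\mapsto P_\theta$ and $\theta\mapsto Q_\theta$ are Borel. A kernel is always a Borel Markov kernel. We set $KP=\int K(x)\,P(dx)$ and $\|\mu\|=\sup_{|f|\leq1}\mu(f)$. The classical facts about Borel and analytic sets that we use can be found in~\cite{Ke95}, and the set-theoretic background in~\cite{Je03}.

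We equip $Y$ with a compact metric topology that generates its $\sigma$-field and fix a dense sequence $(f_n)$ in the unit ball of $C(Y)$. The error of a kernel $K$ from $X$ to $Y$ is the Borel function
\[
  \Delta_K(\theta):=\|KP_\theta-Q_\theta\|=\sup_n\,(KP_\theta-Q_\theta)(f_n).
\]
We denote by $\cK_\eps$ the set of kernels $K$ for which $\{\Delta_K>\eps\}$ is countable.

A decision problem consists of a measurable space of actions and a family $(L_\theta)$ of measurable $[-1,1]$-valued functions on that space. As is customary in the comparison of experiments, nothing is assumed about the dependence of $L_\theta$ on $\theta$. It suffices to consider $Y$ as the space of actions. More precisely, $\cE$ is $\eps$-deficient if and only if for every family of Borel functions $L_\theta:Y\to[-1,1]$ there is a kernel $K$ with
\begin{equation}\label{eq:reduced}
  (KP_\theta-Q_\theta)(L_\theta)\leq\eps
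\end{equation}
for all $\theta$. Indeed, necessity follows by taking the identity for $R'$. For sufficiency, apply~\eqref{eq:reduced} to the functions $y\mapsto R'(y)(L_\theta)$ and set $R=R'K$.

Finally, we consider on $\Theta$ the pseudometric
\[
  \dist(\theta,\theta')=\|P_\theta-P_{\theta'}\|+\|Q_\theta-Q_{\theta'}\|.
\]
Its open balls are Borel sets. A parameter is called \emph{isolated} if some open ball around it is finite.

\subsection{Main Result}

\begin{theorem}\label{th:main}
Let $\cE$ be $\eps$-deficient, where $\eps\geq0$.
\begin{enumerate}
\item There is a kernel $K$ such that $\{\Delta_K>\eps\}$ is countable and consists of isolated parameters.
\item Given a countable set $N\subseteq\Theta$ and Borel functions $L_\theta:Y\to[-1,1]$ for $\theta\in N$, there is $K\in\cK_\eps$ satisfying~\eqref{eq:reduced} for all $\theta\in N$.
\end{enumerate}
\end{theorem}

\begin{remark}
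\begin{enumerate}
\item If no parameter is isolated, then~\eqref{eq:risk} and~\eqref{eq:garbling} are equivalent for every $\eps\geq0$. This covers every convex set of pairs $(P_\theta,Q_\theta)$ with more than one element. It also covers any two experiments given by statistics of a finite sample from a completely unknown law on $\R$, since that law can be contaminated.
\item The loss used in the proof need not be measurable in $\theta$, and the same applies to Theorem~\ref{th:MA}. We make no claim about these two theorems if~\eqref{eq:risk} is assumed only for jointly Borel losses. Proposition~\ref{pr:finite} and the counterexamples are valid under either convention.
\end{enumerate}
\end{remark}

The proof uses a coloring of $\Theta$ which combines Bernstein's diagonal construction with the resolvability of metric spaces (cf.\ \cite{He43}).

\begin{lemma}\label{le:color}
There is a map $\kappa:\Theta\to\N$ that takes every value on each uncountable Borel set and on each open ball around a non-isolated parameter.
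\end{lemma}

\begin{proof}
Let $r(\theta)$ be the supremum of the radii $r\in[0,1]$ for which the open ball around $\theta$ is countable. The function $r$ is $1$-Lipschitz, and the ball of radius $r(\theta)$ is countable. Join $\theta$ and $\theta'$ if $\dist(\theta,\theta')<\max\{r(\theta),r(\theta')\}/2$. In that case $\dist(\theta,\theta')<\min\{r(\theta),r(\theta')\}$, so the connected components of this graph are countable. The component of $\theta$ contains the ball of radius $r(\theta)/2$.

Call a coloring of a component rich if it takes every value on each infinite ball of rational radius that is centered and contained in the component. These are countably many requirements, each of which can be met at infinitely many points. Hence a rich coloring exists, and its value at one point can be prescribed.

Enumerate the pairs $(U,n)$, where $U$ is an uncountable Borel set and $n\in\N$, in order type at most $\fc$. When we reach $(U,n)$, fewer than $\fc$ points have been colored, whereas $U$ has cardinality $\fc$. Pick an uncolored point of $U$ and color its component richly, giving the value $n$ to that point. At the end, color the remaining components richly.

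Let $\theta$ be non-isolated. If $r(\theta)=0$, all balls around $\theta$ are uncountable Borel sets. If $r(\theta)>0$, the small ones are infinite subsets of its component. In both cases $\kappa$ takes every value on them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $K$ satisfy~\eqref{eq:reduced} for $L_\theta=f_{\kappa(\theta)}$. The set
\[
  U_n=\{\theta:\,(KP_\theta-Q_\theta)(f_n)>\eps\}
\]
is Borel and open for $\dist$, and $\kappa$ omits the value $n$ on it. By Lemma~\ref{le:color}, $U_n$ is countable and consists of isolated parameters. As $\{\Delta_K>\eps\}=\bigcup_nU_n$, this proves~(i). For~(ii), use the given functions on $N$ and $f_{\kappa(\theta)}$ elsewhere. Then $\kappa$ omits $n$ on the Borel set $U_n\setminus N$, so $U_n$ is again countable.
\end{proof}

When $Y$ is finite, the exceptional set can be removed at an arbitrarily small cost. It suffices to run the projected gradient method of~\cite{Zi03} at all parameters simultaneously.

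\begin{proposition}\label{pr:finite}
If $Y$ is finite, then $\delta(\cE,\cF)=\bar\delta(\cE,\cF)$.
\end{proposition}

\begin{proof}
Let $\cE$ be $\eps$-deficient, $k=|Y|$ and $s=n^{-1/2}$. Start with $L^1_\theta=0$. Given $L^i$, choose $K_i$ by~\eqref{eq:reduced}, set $e^i_\theta=K_iP_\theta-Q_\theta\in\R^k$, and let $L^{i+1}_\theta$ be the Euclidean projection of $L^i_\theta+se^i_\theta$ onto $[-1,1]^k$. Each $L^i$ is Borel in $\theta$. For any $f\in[-1,1]^k$,
\[
  |L^{i+1}_\theta-f|^2\leq|L^i_\theta-f|^2+2s\big(\eps-e^i_\theta(f)\big)+4s^2.
\]
Summing over $i\leq n$, we see that the average $K$ of $K_1,\dots,K_n$ satisfies $\Delta_K\leq\eps+(k/2+2)n^{-1/2}$.
\end{proof}

\section{The Criterion under Martin's Axiom}\label{se:MA}

The axiom $\MA$ states that in a partial order without uncountable antichains, any $\aleph_1$ dense sets are met by a common filter. It is consistent with ZFC, provided that ZFC is consistent.

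\begin{theorem}\label{th:MA}
Assume $\MA$. Then $\delta(\cE,\cF)=\bar\delta(\cE,\cF)$ for all standard Borel experiments $\cE$ and $\cF$.
\end{theorem}

We first prove a separation result for countably many parameters. Fix a sequence $(Q_m)_{m\in\N}$ in $\fP(Y)$ and a constant $c>0$. For $\mu$ in the compact convex set $\fM=\fP(Y)^\N$ and a bounded Borel function $f$, write
\[
  e_m(\mu,f)=\mu_m(f)-Q_m(f).
\]
We call $A\subseteq\fM$ \emph{distant} if $\sup_m\|\mu_m-Q_m\|>c$ whenever $\mu$ is the barycenter of a probability measure on a compact subset of $A$.

Separating functionals may lose mass as $m\to\infty$, and we keep track of this as follows. A \emph{pattern} $\gamma$ consists of nonempty finite sets $I_n\subseteq\N$ with $\min I_n\to\infty$ and Borel functions $f^n_m:Y\to[-1,1]$ for $m\in I_n$. For a pattern $\gamma$ and a countable set $\Gamma$ of patterns, let
\[
  s_\gamma(\mu)=\liminf_{n\to\infty}\max_{m\in I_n}e_m(\mu,f^n_m),\qquad s_\Gamma=\sup_{\gamma\in\Gamma}s_\gamma,\qquad s_\varnothing=-2.
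\]
A \emph{certificate} for $A\subseteq\fM$ consists of numbers $\pi_m\geq0$ with $\sum_m\pi_m\leq1$, Borel functions $h_m$ with $|h_m|\leq\pi_m$, and a countable set $\Gamma$ of patterns, such that
\begin{equation}\label{eq:cert}
  \sum_me_m(\mu,h_m)+\Big(1-\sum_m\pi_m\Big)s_\Gamma(\mu)\geq c\quad\mbox{for all}\quad\mu\in A.
\end{equation}

The next lemma is a theorem of ZFC. Its proof follows Choquet's proof of capacitability. The use of convex combinations and capacities to separate measures goes back to Mokobodzki; cf.\ \cite[Ch.\,IX]{KL87}.

\begin{lemma}\label{le:cert}
Every distant analytic set $A\subseteq\fM$ has a certificate.
\end{lemma}

\begin{proof}
\emph{Step~1.} We show that if $A_n$ increases to $A_\infty$ and each $A_n$ has a certificate $(\pi^n,h^n,\Gamma_n)$, then so does $A_\infty$. We may replace every $\Gamma_n$ by $\Gamma=\bigcup_n\Gamma_n$. A convex combination of the pairs $(\pi^k,h^k)$, $k\geq n$, is then a certificate for $A_n$. These pairs are bounded in the Hilbert space $\bigoplus_m(\R\times L^2(Q_m))$. By Mazur's lemma we may therefore assume that, for each $m$, we have $\pi^n_m\to\pi_m$ and $h^n_m$ converges $Q_m$-a.e.

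Define $h_m=\limsup_nh^n_m$ at every point of $Y$. Then $|h_m|\leq\pi_m$, and Fatou's lemma gives $\limsup_ne_m(\mu,h^n_m)\leq e_m(\mu,h_m)$ for every $\mu\in\fM$. Choose $k_n\to\infty$ so slowly that $\sum_{m\leq k_n}|\pi^n_m-\pi_m|\to0$. Since $|e_m(\mu,h^n_m)|\leq2\pi^n_m$, it follows that
\begin{equation}\label{eq:fatou}
  \limsup_n\sum_{m\leq k_n}e_m(\mu,h^n_m)\leq\sum_me_m(\mu,h_m).
\end{equation}
Next, choose $l_n>k_n$ with $\sum_{m>l_n}\pi^n_m\to0$. Let $\gamma$ be the pattern given by $I_n=\{k_n+1,\dots,l_n\}$ and $f^n_m=h^n_m/\pi^n_m$, where $0/0=0$, and put $\Gamma'=\Gamma\cup\{\gamma\}$.

Fix $\mu\in A_\infty$ and a subsequence along which the lower limit defining $s_\gamma(\mu)$ is attained. Along this subsequence, \eqref{eq:cert} for $A_n$ yields
\[
  c\leq\sum_{m\leq k_n}e_m(\mu,h^n_m)+\Big(1-\sum_{m\leq k_n}\pi^n_m\Big)s_{\Gamma'}(\mu)+o(1).
\]
In view of~\eqref{eq:fatou}, $(\pi,h,\Gamma')$ is a certificate for $A_\infty$.

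\step2 Let $S\subseteq A$ be compact and nonempty. The barycenters of probability measures on $S$ form a compact convex set. Consider the functions $\mu\mapsto\sum_me_m(\mu,h_m)$, where the $h_m$ are continuous and $|h_m|\leq\pi_m$ for a finitely supported probability vector $\pi$. They form a convex set of continuous affine functions whose supremum is $\sup_m\|\mu_m-Q_m\|$. As $A$ is distant, the minimax theorem shows that one of them is larger than $c$ on $S$. Thus an open neighborhood of $S$ has a certificate.

\step3 Suppose that $A$ has no certificate, and write $A=F(\N^\N)$ with $F$ continuous. By Step~1, we can successively choose $\sigma_0,\sigma_1,\dots$ such that none of the sets
\[
  A^k=F(\{\tau:\,\tau_i\leq\sigma_i\mbox{ for }i<k\})
\]
has a certificate. The set $S=F(\{\tau:\,\tau_i\leq\sigma_i\mbox{ for all }i\})$ is compact, and every open neighborhood of $S$ contains $A^k$ for large $k$. This contradicts Step~2.
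\end{proof}

Martin's axiom allows us to merge $\aleph_1$ certificates into one loss. The partial order below is a variant of the one used by Martin and Solovay~\cite{MS70} to cover unions of nullsets.

\begin{lemma}\label{le:merge}
Assume $\MA$. Let $(A_\alpha)_{\alpha<\omega_1}$ be an increasing family of distant analytic sets and let $\eta>0$. There are Borel functions $L_m:Y\to[-1,1]$ such that
\[
  \sup_me_m(\mu,L_m)\geq c-5\eta\quad\mbox{for all}\quad\mu\in\bigcup_\alpha A_\alpha.
\]
\end{lemma}

\begin{proof}
Let $(\pi^\alpha,h^\alpha,\Gamma_\alpha)$ be a certificate for $A_\alpha$. Choose $n_\alpha$ with $\sum_{m>n_\alpha}\pi^\alpha_m<\eta$ and set $u^\alpha_m=h^\alpha_m/\pi^\alpha_m$. Then~\eqref{eq:cert} implies
\begin{equation}\label{eq:trunc}
  \max\Big\{\max_{m\leq n_\alpha}e_m(\mu,u^\alpha_m),\;s_{\Gamma_\alpha}(\mu)\Big\}\geq c-4\eta,\quad\mu\in A_\alpha.
\end{equation}

A condition $p$ is a family $(g^p_m,a^p_m)_{m\in D_p}$, where $D_p\subseteq\N$ is finite, $g^p_m:Y\to[-1,1]$ is lower semicontinuous, and $a^p_m>Q_m(g^p_m)$ is rational. We say that $q$ extends $p$ if $D_q\supseteq D_p$ and if $a^q_m=a^p_m$ and $g^q_m\geq g^p_m$ for $m\in D_p$.

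There is no uncountable antichain. Indeed, among uncountably many conditions, uncountably many share the domain, the numbers $a_m$, and a lower bound $b>0$ for the differences $a_m-Q_m(g_m)$. By separability, two of them are at distance less than $b$ in $L^1(Q_m)$ for every $m$ in the domain. Their pointwise maxima define a common extension.

We say that $p$ \emph{covers} $(m,f)$ if $m\in D_p$, $g^p_m\geq f$ and $a^p_m<Q_m(f)+\eta$. Let $f:Y\to[-1,1]$ be Borel and $m\notin D_p$. By the Vitali--Carath\'eodory theorem, $p$ has an extension that covers $(m,f)$. In particular, there is a condition $p_\alpha$ covering $(m,u^\alpha_m)$ for all $m\leq n_\alpha$. Moreover, for each $k\in\N$ and each pattern in $\bigcup_\alpha\Gamma_\alpha$, the following set is dense:
\begin{equation}\label{eq:dense}
  \{p:\mbox{ for some }n\geq k,\ p\mbox{ covers }(m,f^n_m)\mbox{ for all }m\in I_n\}.
\end{equation}

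There is $\alpha_0$ such that every extension of $p_{\alpha_0}$ is compatible with uncountably many $p_\alpha$. Otherwise each $p_\alpha$ would have an extension that is incompatible with $p_\beta$ for all large $\beta$, and a transfinite recursion would produce an uncountable antichain. Hence, for each $\beta<\omega_1$, the extensions of the conditions $p_\alpha$, $\alpha>\beta$, are dense below $p_{\alpha_0}$. By $\MA$, some filter $G$ meets all the sets~\eqref{eq:dense} and contains $p_\alpha$ for uncountably many $\alpha$.

Let $L_m$ be the supremum of the functions $g^p_m$ with $p\in G$ and $m\in D_p$, and $L_m=-1$ if there are none. This is a directed family of lower semicontinuous functions. Thus $L_m$ is Borel, and $Q_m(L_m)\leq a^p_m$ for any such $p$. Consequently, if a member of $G$ covers $(m,f)$, then
\[
  e_m(\mu,L_m)\geq e_m(\mu,f)-\eta\quad\mbox{for all}\quad\mu\in\fM.
\]
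Any $\mu$ in the union belongs to some $A_\alpha$ with $p_\alpha\in G$, and the claim follows from~\eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:MA}]
The case of finite $\Theta$ is classical, so let $\Theta$ be infinite. Let $\cE$ be $\eps$-deficient and $c>\eps$. We need to show that $\bar\delta(\cE,\cF)\leq c$.

\step1 We parametrize $\cK_\eps$. A kernel is a Borel map from $X$ to $\fP(Y)$, and $\fP(Y)$ is Borel isomorphic to a Borel subset of $2^\N$. So a kernel is described by a sequence of Borel subsets of $X$, all of which belong to one additive Borel class. Each such class has a universal Borel set. It follows that $\aleph_1$ jointly Borel families $(K_u)_{u\in2^\N}$ exhaust all kernels. For each of these families, the set
\[
  \big\{(u,(\vartheta_n))\in2^\N\times\Theta^\N:\ \Delta_{K_u}(\theta)\leq\eps\mbox{ for all }\theta\notin\{\vartheta_0,\vartheta_1,\dots\}\big\}
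\]
is coanalytic and hence a union of $\aleph_1$ Borel sets. Taking countable disjoint unions of these pieces, we obtain increasing standard Borel spaces $G_\alpha$, $\alpha<\omega_1$, together with kernels $K_g$ and parameters $\vartheta_n(g)$ that depend in a Borel way on $g\in G_\alpha$. Every element of $\cK_\eps$ is of the form $K_g$, and $\Delta_{K_g}\leq\eps$ outside $\{\vartheta_n(g):n\in\N\}$.

For $\nu\in\fP(G_\alpha)$, the mixture $K_\nu=\int K_g\,\nu(dg)$ satisfies
\[
  \Delta_{K_\nu}(\theta)\leq\eps+2\sum_n\nu\{g:\,\vartheta_n(g)=\theta\}.
\]
The sum vanishes for all but countably many $\theta$, so $K_\nu\in\cK_\eps$.

\step2 We show that for every countable $N\subseteq\Theta$ there is $K\in\cK_\eps$ with $\Delta_K\leq c$ on $N$. We may assume that $N$ consists of distinct points $\theta_m$, $m\in\N$, and we set $Q_m=Q_{\theta_m}$. The sets
\[
  A_\alpha=\{(K_gP_{\theta_m})_{m\in\N}:\,g\in G_\alpha\}\subseteq\fM
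\]
are analytic and increasing. By the Jankov--von Neumann theorem, every probability measure on $A_\alpha$ is the image of some $\nu\in\fP(G_\alpha)$, and its barycenter is then $(K_\nu P_{\theta_m})_m$. If the claim fails, Step~1 thus shows that every $A_\alpha$ is distant. Lemma~\ref{le:merge} yields functions $L_m$ such that
\[
  \sup_m\,(KP_{\theta_m}-Q_{\theta_m})(L_m)>\eps\quad\mbox{for all}\quad K\in\cK_\eps,
\]
which contradicts Theorem~\ref{th:main}(ii).

\step3 Choose $K_1,K_2,\ldots\in\cK_\eps$ such that $\Delta_{K_j}\leq c$ on the countable set $\bigcup_{i<j}\{\Delta_{K_i}>\eps\}$. For each $\theta$, at most one index $j$ has $\Delta_{K_j}(\theta)>c$. The average $K$ of $K_1,\dots,K_n$ therefore satisfies $\Delta_K\leq c+2/n$ on all of $\Theta$.
\end{proof}

\section{Counterexamples}\label{se:counter}

Compared with the dominated theory, our results leave two gaps. Theorem~\ref{th:main} has an exceptional set, and Theorem~\ref{th:MA} removes it only approximately and under an additional axiom. One is led to ask:
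\begin{enumerate}
\item If $\cE$ is $0$-deficient, is there a kernel with $KP_\theta=Q_\theta$ for all $\theta$?
\item Can Theorem~\ref{th:MA} be proved in ZFC?
\end{enumerate}
Both answers are negative, already when $Y$ is countable. The two examples are built on the same pair of experiments, which we describe first.

\subsection{Garblings Can Be Confined to a Coanalytic Set}\label{se:gadget}

Let $Z=2^\N$ and let $Y$ be a countably infinite set containing $0$ and $1$. The set $\cO$ of open subsets of $Z$ is a standard Borel space, being identified by complementation with the hyperspace of compact sets. Define
\[
  X_0=\{(O,a,b)\in\cO\times Y\times Y:\,a\neq b\}.
\]
For $z\in Z$, let $K_z(O,a,b)=\delta_a$ if $z\in O$ and $K_z(O,a,b)=\delta_b$ otherwise. For $\rho\in\fP(Z)$, the mixture of these kernels is
\[
  K_\rho(O,a,b)=\rho(O)\delta_a+(1-\rho(O))\delta_b.
\]

Let $W\subsetneq Z$ be coanalytic. Write $Z\setminus W=F(\N^\N)$ with $F$ continuous, and let $F_\sigma$ be the compact set $F(\{\tau:\tau_i\leq\sigma_i\mbox{ for all }i\})$ for $\sigma\in\N^\N$. The parameter set $\Theta_0$ has two kinds of elements.
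\begin{enumerate}
\item[(a)] The finite sequences $\theta=(x_1,\dots,x_n)$ in $X_0$ for which $\frac1n\sum_iK_z(x_i)$ does not depend on $z\in Z$. Here $Q_\theta$ is this common value and $P_\theta=\frac1n\sum_i\delta_{x_i}$.
\item[(b)] The sequences $\sigma\in\N^\N$. Here $P_\sigma=\delta_{(Z\setminus F_\sigma,1,0)}$ and $Q_\sigma=\delta_1$.
\end{enumerate}
The condition in~(a) depends only on the labels in $Y$ and on which atoms of the algebra generated by the $n$ open sets are empty. It is a Borel condition, because finite unions, finite intersections and inclusion are Borel in the hyperspace. Moreover, $\sigma\mapsto F_\sigma$ is continuous. We have thus defined two standard Borel experiments, and
\begin{equation}\label{eq:Kz}
  K_zP_\theta=Q_\theta\quad\mbox{for all}\quad z\in W,\ \theta\in\Theta_0.
\end{equation}

The following lemma is a stable converse to~\eqref{eq:Kz}. Its first step is akin to the characterization of linear opinion pools in~\cite{Mc81}. Its last step is a quantitative version of Christensen's theorem~\cite{Ch71} that a Borel, finitely additive probability on the subsets of $\N$ is countably additive.

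\begin{lemma}\label{le:pool}
There is a universal constant $C$ with the following property. If $\eps\geq0$ and $K$ is a kernel with $\Delta_K\leq\eps$ on $\Theta_0$, then there is $\rho\in\fP(Z)$ such that $\rho(W)\geq1-C\eps$ and
\[
  \|K(O,a,b)-K_\rho(O,a,b)\|\leq C\eps\quad\mbox{for all clopen $O$ and all $a\neq b$.}
\]
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to a universal multiple of $\eps$. Let $\varphi(O)$ be the mass that $K(O,1,0)$ gives to the point $1$. This is a Borel function on $\cO$.

\step1 We show that for every open set $O$,
\begin{equation}\label{eq:phi}
  K(O,a,b)\approx\varphi(O)\delta_a+(1-\varphi(O))\delta_b.
\end{equation}
Let $p(a,b)$ be the mass of $a$ under $K(O,a,b)$. The pair $(O,a,b)$, $(O,b,a)$ is a parameter of type~(a), so $K(O,a,b)$ has mass at most $2\eps$ outside $\{a,b\}$. For distinct $a,b,e$, the triple $(O,a,b)$, $(O,b,e)$, $(O,e,a)$ is also of type~(a), with $Q_\theta$ uniform on $\{a,b,e\}$. Comparing the masses at $b$, we find $1-p(a,b)+p(b,e)\approx1$. Taking distinct $e,e'\notin\{a,b,0,1\}$, we conclude that
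\[
  p(a,b)\approx p(b,e)\approx p(e,e')\approx p(e',1)\approx p(1,0)=\varphi(O).
\]

\step2 Suppose that open sets satisfy $\sum_{i=1}^n\1_{O_i}=\sum_{i=1}^n\1_{O'_i}$. Then the $2n$ points $(O_i,1,0)$ and $(O'_i,0,1)$ form a parameter of type~(a) with $Q_\theta=(\delta_0+\delta_1)/2$. By~\eqref{eq:phi},
\begin{equation}\label{eq:balance}
  \frac1n\sum_i\varphi(O_i)\approx\frac1n\sum_i\varphi(O'_i),
\end{equation}
with a constant that is independent of $n$. One-term sequences give $\varphi(Z)\approx1$ and $\varphi(\varnothing)\approx0$. In particular,
\begin{equation}\label{eq:additive}
  \varphi(O\cup O')\approx\varphi(O)+\varphi(O')\quad\mbox{for disjoint open sets }O,O'.
\end{equation}
Given clopen sets $O_1,\dots,O_n$, we apply~\eqref{eq:balance} with $O'_l=\{\sum_i\1_{O_i}\geq l\}$. Since $O'_l=Z$ for $l\leq\min\sum_i\1_{O_i}$, we obtain
\[
  \min_{z\in Z}\frac1n\sum_i\1_{O_i}(z)\leq\frac1n\sum_i\varphi(O_i)+C_1\eps
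\]
for a universal $C_1$. Repetitions are allowed, so this extends to arbitrary convex combinations. The minimax theorem yields $\rho\in\fP(Z)$ with $\rho(O)\leq\varphi(O)+C_1\eps$ for all clopen $O$. Passing to complements and using~\eqref{eq:additive}, we have $\rho(O)\approx\varphi(O)$ for all clopen $O$. Together with~\eqref{eq:phi}, this is the second assertion.

\step3 Let $O$ be open and write it as a disjoint union of clopen sets $D_n$, $n\in\N$. The function $\psi(T)=\varphi(\bigcup_{n\in T}D_n)$ is Borel on the subsets of $\N$. Fix $\eta>0$, and let $\approx$ now allow for a universal multiple of $\eps+\eta$. By the Baire property, there are $k\in\N$, $T_0\subseteq\{0,\dots,k-1\}$ and $t_0\in\R$ such that $|\psi(T_0\cup T)-t_0|\leq\eta$ for comeager many $T\subseteq\N_k:=\{k,k+1,\dots\}$. For these $T$, \eqref{eq:additive} gives $\psi(T)\approx t:=t_0-\psi(T_0)$.

The partitions $(T_1,T_2,T_3)$ of $\N_k$ form the compact space $3^{\N_k}$, on which $T_1$, $T_2$, $T_3$ and $T_1\cup T_2$ are continuous open maps. Hence there is a partition for which all four sets belong to our comeager set. By~\eqref{eq:additive}, we have $t\approx2t$ and thus $\psi(\N_k)\approx3t\approx0$. Therefore,
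\[
  \varphi(O)\approx\varphi(D_0\cup\dots\cup D_{k-1})\approx\rho(D_0\cup\dots\cup D_{k-1})\leq\rho(O).
\]
Letting $\eta\to0$, we get $\rho(O)\geq\varphi(O)-C_2\eps$ for a universal $C_2$. The parameters of type~(b) show that $\varphi(Z\setminus F_\sigma)\geq1-\eps$, so $\rho(F_\sigma)\leq(C_2+1)\eps$. Finally, $\rho(Z\setminus W)=\sup_\sigma\rho(F_\sigma)$ by the argument of the capacitability theorem.
\end{proof}

\subsection{The Garbling Cannot Be Chosen Exact}

\begin{theorem}\label{th:exact}
There are standard Borel experiments $\cE$ and $\cF$, with $Y=\N$, that have the following properties.
\begin{enumerate}
\item In every decision problem, each risk function of $\cF$ is a risk function of~$\cE$. In particular, $\cE$ is $0$-deficient.
\item For each rule $R'$ in $\cF$ with finitely many actions, there is a rule $R$ in $\cE$ with $RP_\theta=R'Q_\theta$ for all $\theta$.
\item No kernel $K$ satisfies $KP_\theta=Q_\theta$ for all $\theta$.
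\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be the countable set of sequences with finitely many ones, and let $O_n=\{z:z_n=1\}$. We take $X=X_0$ and add to $\Theta_0$ one parameter $*$, with
\[
  P_*=\sum_n2^{-n-1}\delta_{(O_n,2n+1,2n)},\qquad Q_*=\sum_n2^{-n-2}(\delta_{2n}+\delta_{2n+1}).
\]
For any $\rho\in\fP(Z)$,
\begin{equation}\label{eq:star}
  K_\rho P_*-Q_*=\sum_n2^{-n-1}\big(\rho(O_n)-\tfrac12\big)(\delta_{2n+1}-\delta_{2n}).
\end{equation}
Suppose that $K$ is an exact garbling. Lemma~\ref{le:pool} with $\eps=0$ yields $\rho$ such that $\rho(W)=1$ and $KP_*=K_\rho P_*$. Then $\rho(O_n)=1/2$ for all $n$ by~\eqref{eq:star}, whereas $\rho(W)=1$ implies $\rho(O_n)\to0$. This proves~(iii).

Next, let $g:\N\to\R^d$ be bounded. We claim that $K_\rho P_*(g)=Q_*(g)$ for some finitely supported $\rho$ on $W$. The vectors $v_n=2^{-n-1}(g(2n+1)-g(2n))$ are summable, and for some $k$ they all lie in the span of $v_0,\dots,v_{k-1}$. For sufficiently large $m\geq k$, we can therefore write
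\[
  \frac12\sum_{n\geq m}v_n=\sum_{n<k}u_nv_n\quad\mbox{with}\quad|u_n|\leq\frac12.
\]
Let $\rho$ be the product measure with $\rho(O_n)=1/2+u_n$ for $n<k$, $\rho(O_n)=1/2$ for $k\leq n<m$, and $\rho(O_n)=0$ for $n\geq m$. The claim follows from~\eqref{eq:star}.

Given a rule $R'$, set $R=R'K_\rho$. By~\eqref{eq:Kz}, we have $RP_\theta=R'Q_\theta$ for all $\theta\in\Theta_0$. The parameter $*$ is handled by choosing $g(y)=R'(y)(L_*)$ for~(i), and by letting $g(y)$ be the probability vector $R'(y)$ for~(ii).
\end{proof}

\begin{remark}
In this example $\bar\delta(\cE,\cF)=0$, as we see by letting the first $m$ coordinates be uniform under $\rho$ and the others zero. What fails is the attainment of the infimum.
\end{remark}

\subsection{The Criterion Cannot Be Proved in ZFC}

The axiom of constructibility, $\VL$, is consistent with ZFC if ZFC is consistent. Together with Theorem~\ref{th:MA}, the next result thus shows that the validity of~\eqref{eq:criterion} for all standard Borel experiments is independent of ZFC. By Proposition~\ref{pr:finite}, the countable space $Y$ cannot be replaced by a finite one.

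\begin{theorem}\label{th:L}
Assume $\VL$. There are standard Borel experiments, with $Y$ countable, such that $\delta(\cE,\cF)=0$ and $\bar\delta(\cE,\cF)>0$.
\end{theorem}

We begin with a combinatorial construction. For $d\geq1$, let $M_d=\{1,\dots,4^d\}^d$ and let $\Lambda_d$ be the set of axis-parallel lines in this grid. Each line has $4^d$ points and each point lies on $d$ lines. Let $U_d$ be the uniform distribution on $Y_d=\{-1,1\}^{\Lambda_d}$. We denote by $M$ and $\Lambda$ the disjoint unions of the sets $M_d$ and $\Lambda_d$.

A \emph{configuration} $c$ assigns a sign $c_{t,\ell}\in\{-1,1\}$ to each pair with $t\in\ell\in\Lambda$. For $t\in M_d$, we write $c_t=(c_{t,\ell})_{\ell\ni t}$, and $U_d(\,\cdot\,|\,c_t)$ is $U_d$ conditioned on $y_\ell=c_{t,\ell}$ for all $\ell\ni t$. For $\ell\in\Lambda_d$, let
\[
  \beta_\ell(c)=4^{-d}\sum_{t\in\ell}c_{t,\ell},\qquad H_d(c)=\{\ell\in\Lambda_d:\,\beta_\ell(c)\geq1/2\}.
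\]
A set of configurations is \emph{thick} if, for each of its finite subsets $S$,
\[
  \liminf_{d\to\infty}\frac{|\bigcap_{c\in S}H_d(c)|}{|\Lambda_d|}>0,
\]
where the empty intersection is $\Lambda_d$. A \emph{task} consists of an integer $j\geq1$ and functions $L_t:Y_d\to[-1,1]$ for all $d$ and $t\in M_d$. The tasks form an uncountable Polish space. We say that $c$ \emph{solves} the task if
\begin{align}
  \beta_\ell(c)&=0&&\mbox{for }\ell\in\Lambda_d,\ d\leq j,\label{eq:solve1}\\
  U_d(L_t\,|\,c_t)&\leq U_d(L_t)+1/j&&\mbox{for }t\in M_d,\ d>j.\label{eq:solve2}
\end{align}

\begin{lemma}\label{le:task}
Let $\cA$ be a countable thick set. Every task is solved by a configuration $c$ such that $\cA\cup\{c\}$ is thick.
\end{lemma}

\begin{proof}
For $d\leq j$, the choice $c_{t,\ell}=(-1)^{t_1+\dots+t_d}$ satisfies~\eqref{eq:solve1}. Let $d>j$ and $t\in M_d$. By Markov's inequality applied to $1+U_d(L_t\,|\,c_t)$, the set $G_t\subseteq\{-1,1\}^d$ of vectors $c_t$ satisfying~\eqref{eq:solve2} has uniform measure at least $1/(2j+1)$.

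Draw $b\in Y_d$ from $U_d$. Let $c_t$ be a point of $G_t$ nearest to $(b_\ell)_{\ell\ni t}$ in Hamming distance, and let $D_t$ be that distance. Changing one sign changes $D_t$ by at most one, so the Efron--Stein inequality gives $\operatorname{Var}D_t\leq d/4$; cf.\ \cite[Cor.\,3.2]{BLM13}. As $D_t=0$ with probability at least $1/(2j+1)$, Chebyshev's inequality shows that $E[D_t]\leq\sqrt{jd}$. Averaging over the pairs $t\in\ell$, we obtain
\[
  E\bigg[\frac1{|\Lambda_d|}\sum_{\ell\in\Lambda_d}|\beta_\ell(c)-b_\ell|\bigg]\leq2\sqrt{j/d}.
\]
Consequently, the proportion of lines with $b_\ell=1$ and $\ell\notin H_d(c)$ tends to zero in probability as $d\to\infty$.

Let $S\subseteq\cA$ be finite and $B_d=\bigcap_{c'\in S}H_d(c')$. By thickness, $|B_d|/|\Lambda_d|$ is bounded away from zero for large $d$. The proportion of lines in $B_d$ with $b_\ell=1$ tends to $1/2$ in probability. Hence
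\begin{equation}\label{eq:quarter}
  |B_d\cap H_d(c)|\geq|B_d|/4
\end{equation}
with probability tending to one. Enumerate the finite subsets of $\cA$. If $k_d\to\infty$ slowly enough, we can choose $b$ for each $d$ such that~\eqref{eq:quarter} holds for the first $k_d$ of them. The resulting configuration has the required properties.
\end{proof}

To iterate this lemma within a coanalytic set, we use Vidny\'anszky's form \cite[Thm.\,1.3]{Vi14} of a method of Erd\H{o}s, Kunen, Mauldin and Miller (see~\cite{Mi89}). It states the following, where $Z^{\leq\omega}$ is the space of finite or infinite sequences in~$Z$.

\begin{quote}
Assume $\VL$. Let $B$ be an uncountable Borel subset of a Polish space, and let $\Phi\subseteq Z^{\leq\omega}\times B\times Z$ be a coanalytic set whose sections $\Phi_{(A,p)}$ are all cofinal in the Turing degrees. Then there are a coanalytic set $W=\{z_\alpha:\alpha<\omega_1\}$, an enumeration $B=\{p_\alpha:\alpha<\omega_1\}$, and enumerations $A_\alpha\in Z^{\leq\omega}$ of $\{z_\gamma:\gamma<\alpha\}$, such that $z_\alpha\in\Phi_{(A_\alpha,p_\alpha)}$ for all $\alpha$.
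\end{quote}

By splitting its coordinates in a computable way, we regard each $z\in Z$ as a triple consisting of a configuration $c(z)$, a list $\lambda(z)\in Z^\N$, and a further element of $Z$.

\begin{lemma}\label{le:W}
Assume $\VL$. There is a coanalytic set $W\subsetneq Z$ such that
\begin{enumerate}
\item $\{c(z):z\in W\}$ is thick;
\item every task is solved by $c(z)$ for some $z\in W$;
\item every finite measure concentrated on $W$ is purely atomic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the space of tasks. We put $(A,p,z)$ in $\Phi$ if two conditions hold. First, all terms of $A$ occur in $\lambda(z)$. Second, if the configurations of the terms of $A$ form a thick set, then $c(z)$ solves $p$ and this set remains thick when $c(z)$ is added. The set $\Phi$ is Borel. Its sections are nonempty by Lemma~\ref{le:task}, and they are cofinal in the Turing degrees because the third component of $z$ is unrestricted.

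Let $W$ be as in the quoted theorem. Thickness is a property of finite subsets, so (i) and~(ii) follow by transfinite induction. Of any two distinct points of $W$, one occurs in the list of the other. By Fubini's theorem, $W\times W$ is therefore null for $\rho\otimes\rho$ whenever $\rho$ is finite and atomless. This proves~(iii), and in particular $W\neq Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:L}]
Let $Y$ be the disjoint union of $\{0,1\}$ and the sets $Y_d$. We take the experiments of Section~\ref{se:gadget} for the set $W$ of Lemma~\ref{le:W} and enlarge them to the disjoint unions $X=X_0\cup M$ and $\Theta=\Theta_0\cup M\cup\Lambda$. For $t\in M_d$, let $P_t=\delta_t$ and $Q_t=U_d$. For $\ell\in\Lambda_d$, let $Q_\ell=U_d$ and
\[
  P_\ell=4^{-d}\sum_{t\in\ell}\frac12\Big(\delta_t+\int\delta_{(O_{t,\ell},\,y^-,\,y^+)}\,U_d(dy)\Big).
\]
Here $O_{t,\ell}$ is the clopen set $\{z:c_{t,\ell}(z)=1\}$, and $y^\pm$ is obtained from $y$ by setting its $\ell$th coordinate to $\pm1$.

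\step1 We show that $\cE$ is $(1/j)$-deficient for every $j\geq1$. Given functions $(L_\theta)$ on $Y$, choose $z\in W$ such that $c=c(z)$ solves the task defined by $j$ and the restrictions of $L_t$ to $Y_d$, for $t\in M_d$. Let $K=K_z$ on $X_0$. For $t\in M_d$, let $K(t)=U_d$ if $d\leq j$ and $K(t)=U_d(\,\cdot\,|\,c_t)$ if $d>j$. By~\eqref{eq:Kz} and~\eqref{eq:solve2}, the inequality~\eqref{eq:reduced} holds on $\Theta_0\cup M$ with $\eps=1/j$.

For $\ell\in\Lambda_d$, we have
\[
  KP_\ell=4^{-d}\sum_{t\in\ell}\frac12\Big(K(t)+U_d(\,\cdot\,|\,y_\ell=-c_{t,\ell})\Big).
\]
If $d\leq j$, this equals $U_d$ by~\eqref{eq:solve1}. If $d>j$, the density of $KP_\ell-U_d$ with respect to $U_d$ is $4^{-d}\sum_{t\in\ell}\xi_t$, where
\[
  \xi_t=\1_{\{y_\ell=c_{t,\ell}\}}\big(2^{d-1}\1_{E_t}-1\big)
\]
and $E_t$ is the event that $y_{\ell'}=c_{t,\ell'}$ for the other $d-1$ lines $\ell'$ through $t$. Distinct points of $\ell$ share no other line, so $y_\ell$ and the events $E_t$, $t\in\ell$, are independent. Thus the $\xi_t$ are orthogonal in $L^2(U_d)$, and $U_d(\xi_t^2)\leq2^d$. It follows that $\Delta_K(\ell)\leq2^{-d/2}\leq1/j$. We have shown that $\delta(\cE,\cF)=0$.

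\step2 Let $\eps>0$ and let $K$ be a kernel with $\Delta_K\leq\eps$ on $\Theta$. Let $\rho$ be the measure given by Lemma~\ref{le:pool}. For $\ell\in\Lambda_d$, define $\chi_\ell(y)=y_\ell$ on $Y_d$ and $\chi_\ell=0$ elsewhere. Since $U_d(\chi_\ell)=0$, we have $|KP_\ell(\chi_\ell)|\leq\eps$ and $|K(t)(\chi_\ell)|\leq\eps$ for $t\in\ell$. Moreover, $K(O_{t,\ell},y^-,y^+)(\chi_\ell)$ is within $C\eps$ of
\[
  1-2\rho(O_{t,\ell})=-\int c_{t,\ell}(z)\,\rho(dz).
\]
By the definition of $P_\ell$, we deduce that
\begin{equation}\label{eq:reading}
  \Big|\int\beta_\ell(c(z))\,\rho(dz)\Big|\leq(C+3)\eps\quad\mbox{for all}\quad\ell\in\Lambda.
\end{equation}
On the other hand, $\rho(W)\geq1-C\eps$, so Lemma~\ref{le:W}(iii) provides a finite set $S\subseteq W$ with $\rho(S)\geq1-(C+1)\eps$. By thickness, there is a line $\ell$ such that $\beta_\ell(c(z))\geq1/2$ for all $z\in S$. For this line,
\[
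  \int\beta_\ell(c(z))\,\rho(dz)\geq\frac32\rho(S)-1\geq\frac12-\frac32(C+1)\eps.
\]
Comparing with~\eqref{eq:reading}, we obtain $\eps\geq1/(6C+10)$. Therefore $\bar\delta(\cE,\cF)>0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bl51}
D.~Blackwell. Comparison of experiments. In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, pages 93--102. Univ. California Press, 1951.

\bibitem{Bl53}
D.~Blackwell. Equivalent comparisons of experiments. \emph{Ann. Math. Statist.}, 24:265--272, 1953.

\bibitem{BR82}
D.~Blackwell and R.~V. Ramamoorthi. A Bayes but not classically sufficient statistic. \emph{Ann. Statist.}, 10:1025--1026, 1982.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.

\bibitem{Ch71}
J.~P.~R. Christensen. Borel structures and a topological zero-one law. \emph{Math. Scand.}, 29:245--255, 1971.

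\bibitem{FGPR}
T.~Fritz, T.~Gonda, P.~Perrone, and E.~F. Rischel. Representable Markov categories and comparison of statistical experiments in categorical probability. \emph{Theoret. Comput. Sci.}, 961:113896, 2023. arXiv:2010.07416.

\bibitem{He43}
E.~Hewitt. A problem of set-theoretic topology. \emph{Duke Math. J.}, 10:309--333, 1943.

\bibitem{Je03}
T.~Jech. \emph{Set Theory}. Springer, 3rd edition, 2003.

\bibitem{Ke95}
A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KL87}
A.~S. Kechris and A.~Louveau. \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}. Cambridge Univ. Press, 1987.

\bibitem{LC64}
L.~Le~Cam. Sufficiency and approximate sufficiency. \emph{Ann. Math. Statist.}, 35:1419--1455, 1964.

\bibitem{Ma16}
E.~Mariucci. Le Cam theory on the comparison of statistical models. arXiv:1605.03301, 2016.

\bibitem{MS70}
D.~A. Martin and R.~M. Solovay. Internal Cohen extensions. \emph{Ann. Math. Logic}, 2:143--178, 1970.

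\bibitem{Mc81}
K.~J. McConway. Marginalization and linear opinion pools. \emph{J. Amer. Statist. Assoc.}, 76:410--414, 1981.

\bibitem{Mi89}
A.~W. Miller. Infinite combinatorics and definability. \emph{Ann. Pure Appl. Logic}, 41:179--203, 1989.

\bibitem{Nu96}
M.~Nussbaum. Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.}, 24:2399--2430, 1996.

\bibitem{Sh51}
S.~Sherman. On a theorem of Hardy, Littlewood, Polya, and Blackwell. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 37:826--831, 1951.

\bibitem{To91}
E.~Torgersen. \emph{Comparison of Statistical Experiments}. Cambridge Univ. Press, 1991.

\bibitem{Vi14}
Z.~Vidny\'anszky. Transfinite inductions producing coanalytic sets. \emph{Fund. Math.}, 224:155--174, 2014. arXiv:1209.4267.

\bibitem{Zi03}
M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{Proc. 20th Int. Conf. Machine Learning}, pages 928--936, 2003.

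\end{thebibliography}

\end{document}
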